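\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\E{\mathsf{E}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\bpsi{\bar\psi}

\begin{document}

\title{\bf Parity conservation in lattice gauge theories with quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We prove the Vafa--Witten conjecture for lattice gauge theories with staggered or Wilson quarks of positive bare mass: parity is not spontaneously broken. The result holds at every coupling and every temperature, and for all local order parameters, including those made of quark fields.
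\end{abstract}

\section{Introduction}

The question treated here belongs to particle physics, but it can be stated in the language of statistical mechanics. In a lattice gauge theory every link of a four dimensional lattice carries a unitary matrix, the gluon field, and every site carries anticommuting variables, the quark field. Integrating out the quarks leaves a positive weight on gluon configurations. The phases of the theory are the {\bf Gibbs states} of this weight. The weight is invariant under {\bf parity}, the inversion of the three space directions. A local observable which changes sign under parity is called an {\bf order parameter}, and parity is {\bf spontaneously broken} if an order parameter has nonzero density in some phase.

Vafa and Witten \cite{VW} argued in 1984 that this cannot happen in theories such as quantum chromodynamics. Their reason was that a gluonic order parameter enters the Euclidean action with a factor $i$, and a phase factor can only decrease the modulus of the partition function. The statement is often quoted as a theorem, but the argument has three known gaps. First, it assumes that the free energy exists for an imaginary source. Azcoiti and Galante \cite{AG} showed that this already presupposes the conclusion (see also \cite{Ji}). Second, it does not apply to order parameters made of quark fields, whose sources are not pure phases \cite{SS,ADV}. Indeed Wilson quarks of negative bare mass are believed to break parity in this way \cite{Ao}. Third, Cohen \cite{Co} observed that at positive temperature the argument fails even for gluonic order parameters.

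Azcoiti, Di Carlo and Vaquero \cite{ADV}, who call the statement a conjecture, extended it to quark bilinears for several flavours of equal mass, still under the assumption just mentioned. Aguado and Asorey \cite{AA} gave an argument for one order parameter, the topological charge. The companion statement on flavour symmetry was established on the lattice by Giordano \cite{Gi}. That symmetry acts on the quarks alone, so one can treat each gluon configuration separately. For parity one has to control the distribution of the gluon field.

Our main result (Theorem \ref{main}) avoids all three gaps. For staggered or Wilson quarks with arbitrary positive bare masses, at zero or positive temperature, every periodic Gibbs state is invariant under parity. In an arbitrary Gibbs state an order parameter can stay away from zero only on a set of density zero. The theorem concerns the lattice theory with no chemical potential and no topological term. We make no claim about the existence of a continuum limit.

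Reflection positivity alone does not give such a result. It allows us to fold a given state into a mirror symmetric one which agrees with it on one side of the mirror. The difficulty is to show that the folding has changed nothing. We do this by solving the field equations across the mirror, one layer at a time. This needs all quark correlations on one side as initial data, so the folding has to respect these as well. To arrange that, we represent quark observables by auxiliary random matrices which keep the weight positive.

Several ingredients are known. Reflection positivity for lattice gauge theories is due to Osterwalder and Seiler \cite{OS}, and we use the chessboard estimate of \cite{FILS}. Biskup and Koteck\'y \cite{BK} used that estimate to constrain all translation invariant Gibbs states. For finite spins with an invertible transfer matrix, Kuik \cite{Ku} showed that two adjacent planes determine a Gibbs state; consequences for symmetry breaking appear there and in \cite{GKS}. Our Lemma \ref{unique} is a version of this for gluons and quarks, and a local counterpart of L\"uscher's strictly positive transfer matrix \cite{Lu}. Closest in method is \cite{Rot}, where determination by two layers is combined with a construction of reflection positive states to study periodic Gibbs states of $O(N)$ spin models.

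\section{Lattice gauge theories and their reflections}

\subsection{The Dirac operator}

The lattice $\LL$ is either $\Z^4$ (zero temperature) or $\Z^3\times(\Z/N_t\Z)$ with $N_t\geq4$ even (positive temperature). We write $d\in\{4,3\}$ for the number of infinite directions. Let $G$ be a closed subgroup of $U(N)$. A {\it gauge field} assigns to each ordered pair of neighbours an element $U_{xy}\in G$, with $U_{yx}=U_{xy}^{-1}$. The quark field at a site has components in $\C^s\otimes\C^N\otimes\C^{N_f}$, the factors being spin, colour and flavour. The mass matrix $\mathbf m$ is a positive definite diagonal matrix on the last factor, and $m>0$ is its least entry. We consider two kinds of quarks.
\begin{itemize}
\item {\it Wilson quarks:} $r=1$, $s=4$, the $\gamma_\mu(x)=\gamma_\mu$ are Hermitian Dirac matrices, and $\Gamma(x)=\gamma_1\gamma_2\gamma_3\gamma_4$.
\item {\it Staggered quarks:} $r=0$, $s=1$, $\gamma_\mu(x)=(-1)^{x_1+\dots+x_{\mu-1}}$ and $\Gamma(x)=(-1)^{x_1+\dots+x_4}$.
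\end{itemize}
In both cases $\gamma_\mu(x)$ and $\Gamma(x)$ are Hermitian involutions with period $2$ in each coordinate, $\gamma_\mu(x)$ does not depend on $x_\mu$, and for $\mu\neq\nu$
\begin{equation}\label{gamma}
\gamma_\mu(x)\gamma_\nu(x+e_\mu)=-\gamma_\nu(x)\gamma_\mu(x+e_\nu),\quad
\Gamma(x)\gamma_\mu(x)=-\gamma_\mu(x)\Gamma(x+e_\mu).
\end{equation}
The {\it Dirac operator} $M=M(U)$ acts on square summable quark fields by
$$(M\psi)_x=(\mathbf m+4r)\psi_x-\sum_{y\sim x}K_{xy}U_{xy}\psi_y,\qquad K_{x,x\pm e_\mu}=\tfrac12\bigl(r\mp\gamma_\mu(x)\bigr).$$
At positive temperature $K_{xy}$ gets an extra factor $-1$ on the links between two fixed consecutive time slices.

Put $c=2\|\mathbf m\|+12$. An operator $A$ on the quark fields over some set of sites is {\it admissible} if
$$\Gamma A\Gamma=A^*,\qquad A+A^*\geq m,\qquad \|A\|\leq c.$$
We have $\Gamma M\Gamma=M^*$ and $M+M^*\geq2m$. Hence $M+V$ is admissible whenever $\Gamma V$ is Hermitian and $\|V\|\leq m/2$, and so is its compression to any set of sites.

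\begin{lemma}\label{det}
Let $A,A'$ be admissible. Then $\|A^{-1}\|\leq2/m$. If $A'-A$ has finite rank $q$, then $\det(A'A^{-1})$ is positive and lies between $(2c/m)^{-q}$ and $(2c/m)^q$. In finite volume $\det A>0$.
\end{lemma}

\begin{proof}
The first claim follows from $A+A^*\geq m$. At most $q$ eigenvalues of $A'A^{-1}$ differ from $1$, and their moduli lie between $m/(2c)$ and $2c/m$. The determinant is real because $(A'A^{-1})^*=\Gamma A^{-1}A'\Gamma$. It does not vanish as $A'$ moves along the segment to $A$, so it is positive. For the last claim compare $A$ with the scalar $m$.
\end{proof}

The series
\begin{equation}\label{neumann}
M^{-1}=c^{-2}M^*\sum_{j\geq0}(1-c^{-2}MM^*)^j
\end{equation}
converges uniformly in $U$, and each term has finite range. Thus the entries of $M(U)^{-1}$ are continuous in $U$ for the product topology.

\subsection{Observables and Gibbs states}

An {\it observable} is a polynomial in anticommuting generators $\psi_a,\bpsi_a$ whose coefficients are continuous functions of finitely many link variables. Here $a$ runs over sites and internal indices. Let $\A$ be the algebra of observables. A monomial is {\it balanced} if it has equally many factors $\psi$ and $\bpsi$. Fix $\beta>0$. The action is
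$$S=S_g+\bpsi M\psi,\qquad S_g(U)=-\beta\sum_p\re\tr U_p,$$
where $U_p$ is the product of the link variables around the plaquette $p$. This is a formal sum, but its derivatives and its changes under local substitutions are observables.

For an admissible $A$ of finite range, Wick's rule
$$\langle\psi_{a_1}\bpsi_{b_1}\cdots\psi_{a_q}\bpsi_{b_q}\rangle_A=\det\bigl((A^{-1})_{a_ib_j}\bigr)$$
defines an expectation over the quarks, which is zero on unbalanced monomials. The determinant has modulus at most $(2/m)^q$. In finite volume $\langle\cdot\rangle_A$ is the Berezin integral with weight $e^{-\bpsi A\psi}$, divided by its total mass $\det A$. We use the two standard rules
\begin{equation}\label{wick}
\langle\partial F\rangle_A=\langle\partial(\bpsi A\psi)\,F\rangle_A,\qquad
\langle Fe^{-\bpsi(A'-A)\psi}\rangle_A=\det(A'A^{-1})\langle F\rangle_{A'}.
\end{equation}
Here $\partial$ is the left derivative in one generator, and $A'$ is admissible and differs from $A$ in finitely many entries. Both rules are identities among finitely many minors and hold in infinite volume as well.

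If $U'$ and $U$ differ on finitely many links, put
$$W(U',U)=e^{S_g(U)-S_g(U')}\det\bigl(M(U')M(U)^{-1}\bigr)>0.$$
A probability measure $\pi$ on gauge fields is a {\it Gibbs measure} if, given $U$ outside any finite set of links, the remaining variables have density proportional to $W(\cdot,U)$ with respect to Haar measure. Equivalently,
\begin{equation}\label{dlr}
\int\Phi(TU)\,W(TU,U)\,d\pi(U)=\int\Phi\,d\pi
\end{equation}
for all continuous $\Phi$ and all maps $T$ which multiply finitely many link variables, on the left or right, by fixed elements of $G$. The corresponding {\it Gibbs state} is
$$\omega(F)=\int\langle F\rangle_{M(U)}\,d\pi(U),\qquad F\in\A.$$
It is {\it periodic} if $\pi$ is invariant under a subgroup of finite index in $\Z^d$. For $a\in2\Z^d$ we write $\tau_a$ for the translation of observables by $a$. If $\omega$ is a Gibbs state then so is $\omega\circ\tau_a$.

\subsection{Reflections and the parity theorem}

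Let $\theta$ be the reflection $x_\mu\mapsto b-x_\mu$, where $\mu\leq d$ and $b$ is odd. Its mirror lies halfway between two layers of sites. Define
$$(\theta U)_{xy}=U_{\theta x,\theta y},\qquad (J\psi)_x=\gamma_\mu(x)\psi_{\theta x},\qquad R=\Gamma J.$$
From (\ref{gamma}) we get $\gamma_\mu(x)K_{\theta x,\theta y}\gamma_\mu(y)=K_{yx}$ for all neighbours $x,y$, and therefore
\begin{equation}\label{refl}
J^2=1,\quad J\Gamma=-\Gamma J,\quad JM(U)J=M(\theta U)^*,\quad RM(U)R^{-1}=M(\theta U).
\end{equation}
So the action is invariant under the automorphism
$$(\alpha_\theta F)(U,\psi,\bpsi)=F(\theta U,R\psi,\bpsi R^{-1}).$$
{\it Parity} is the product of three such automorphisms, one for each space direction. For Wilson quarks it is the inversion of space combined with the usual factor $\pm\gamma_4$.

\begin{theorem}\label{main}
Let $\alpha$ be parity, or any other product of the automorphisms $\alpha_\theta$. For every observable $F$,
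$$\lim_{L\to\infty}\ \sup_\omega\ \frac1{L^d}\sum_{a\in\{1,\dots,L\}^d}\bigl|\omega\bigl(\tau_{2a}(F-\alpha F)\bigr)\bigr|=0,$$
where the supremum is over all Gibbs states. In particular $\omega\circ\alpha=\omega$ for every periodic Gibbs state $\omega$.
\end{theorem}

The second statement follows from the first because the summand is then periodic in $a$. The first is proved in Section \ref{proof}.

\section{Consequences and questions}

\subsection{Quark condensates}

For any matrix $Y$ on the flavour space let $O_x=\bpsi_x\Gamma(x)Y\psi_x$ be the pseudoscalar density. Since $\alpha_\theta O_x=-O_{\theta x}$, every periodic Gibbs state satisfies $\omega(O_x)+\omega(O_{x+e_1})=0$. Thus the pseudoscalar condensate vanishes, also for a single flavour and for unequal masses. The theorem applies equally to parity odd products of any number of quark fields.

The product of the reflections in two adjacent parallel mirrors acts on gauge fields as a translation by $2$. Hence every periodic Gibbs measure is invariant under $2\Z^d$, and there are no crystalline phases of longer period.

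\subsection{Vanishing sources}

Spontaneous breaking is often defined by adding a source and removing it after the infinite volume limit. Let $O$ be the sum of a gluonic observable and an observable bilinear in $\bpsi$ and $\psi$. Make the infinite directions periodic with even length $L$, and let $\langle\cdot\rangle_{L,\varepsilon}$ be the expectation for the action $S+\varepsilon\sum_a\tau_{2a}O$.

\begin{corollary}
Let $\varepsilon_L\to0$, and suppose that the weight of the gauge field remains positive. Then $\langle F\rangle_{L,\varepsilon_L}\to0$ for every order parameter $F$.
\end{corollary}

\begin{proof}
The laws of the gauge field, extended periodically to $\LL$, are invariant under $2\Z^d$. For large $L$ the series (\ref{neumann}) applies to the perturbed finite volume operator. So each entry of its inverse differs from that of $M(U)^{-1}$ by $o(1)$, uniformly in $U$. In the same way the ratio of the weights of $TU$ and $U$ differs from $W(TU,U)$ by $o(1)$. Every weak limit point therefore satisfies (\ref{dlr}), and along the corresponding subsequence the expectations converge to a periodic Gibbs state.
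\end{proof}

The sequence $\varepsilon_L$ may tend to zero arbitrarily slowly, so this covers the usual order of limits. It also shows that periodic Gibbs states exist.

\subsection{Open questions}

\begin{question}
Is every periodic Gibbs measure invariant under translation by one site?
\end{question}

Our mirrors do not generate this translation. For staggered quarks with smeared links, which are not covered here, there is numerical evidence that it can be broken \cite{CHS}.

\begin{question}
Does the free energy exist for small imaginary sources, as assumed in \cite{VW}?
\end{question}

Theorem \ref{main} rules out the obstruction described in \cite{AG}, but our proof uses only positive weights.

\section{Proof of the parity theorem}\label{proof}

By telescoping, $F-\alpha F$ is a sum of terms of the form $F'-\alpha_\theta F'$, so it suffices to treat one reflection. The relations (\ref{gamma}) are preserved when the infinite coordinates are shifted or permuted. We may therefore fix $\theta:x_1\mapsto1-x_1$ and write $\alpha=\alpha_\theta$. {\it Layer $j$} is the set of sites with $x_1=j$. Let $\A_j$ be the algebra of observables which involve only sites with $x_1\geq j$ and links between such sites.

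\subsection{The field equations}

A {\it local substitution} $T$ is either $U_e\mapsto g_eU_e$ on finitely many links $e$, or a gauge transformation
$$U_{xy}\mapsto g_xU_{xy}g_y^{-1},\qquad\psi_x\mapsto g_x\psi_x,\qquad\bpsi_x\mapsto\bpsi_xg_x^{-1}$$
with $g_x=1$ at all but finitely many sites. In the second case $TS=S$. We call a linear functional $\rho$ on $\A$ a {\it solution} if it has the following properties.
\begin{itemize}
\item[(S1)] Let $u$ be a continuous local function of $U$ and let $w$ be a monomial. If $w$ is unbalanced then $\rho(uw)=0$. If $w$ is balanced of degree $2q$ then $|\rho(uw)|\leq(2/m)^q\sup|u|$.
\item[(S2)] $\rho(\partial F)=\rho((\partial S)F)$ for all $F\in\A$ and all left derivatives $\partial$.
\item[(S3)] $\rho(F)=\rho(TF\cdot e^{S-TS})$ for all $F\in\A$ and all local substitutions $T$.
\end{itemize}
Neither positivity nor normalization is required.

Every Gibbs state is a solution. Properties (S1) and (S2) hold for each $U$ separately. For (S3) put $\Phi(U)=\langle F\rangle_{M(U)}$. Then
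$$\langle TF\cdot e^{S-TS}\rangle_{M(U)}=W(TU,U)\,\Phi(TU),$$
by (\ref{wick}) for link substitutions and by covariance of $M$ for gauge transformations, where $W=1$. Now apply (\ref{dlr}).

\subsection{Continuation from a half space}

\begin{lemma}\label{unique}
A solution which vanishes on $\A_1$ is zero.
\end{lemma}

\begin{proof}
Suppose that $\rho$ vanishes on $\A_j$. We show that it vanishes on $\A_{j-1}$. For $x$ in layer $j$ put $x'=x-e_1$, and transport the variables of layer $j-1$ to layer $j$:
$$\phi_x=U_{xx'}\psi_{x'},\qquad\bar\phi_x=\bpsi_{x'}U_{x'x},\qquad\tilde U_{xy}=U_{xx'}U_{x'y'}U_{y'y}.$$
Let $F\in\A_{j-1}$. By (S3) and (S1) we can average $F$ over the gauge transformations on layer $j-1$ without changing $\rho(F)$. Only finitely many sites matter here. The average is unchanged by the transformation $g_{x'}=U_{xx'}$, which turns the links $xx'$ into $1$. So it can be written in terms of $\phi,\bar\phi,\tilde U$ and the variables of $\A_j$. We adjoin the new variables in three steps.

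\smallskip
{\it Step 1.} Let $\B$ be the algebra generated by $\A_j$ and the components of all $K_{xx'}\phi_x$ and $\bar\phi_xK_{x'x}$. Modulo $\A_j$ we have
$$\partial S/\partial\bpsi_x=(M\psi)_x\equiv-K_{xx'}\phi_x,\qquad
\partial S/\partial\psi_x=-(\bpsi M)_x\equiv\bar\phi_xK_{x'x}.$$
These two derivatives annihilate $\phi$ and $\bar\phi$. Thus (S2) expresses the value of $\rho$ on a product with $q+1$ new factors through its values on products with at most $q$. By induction $\rho$ vanishes on $\B$.

\smallskip
{\it Step 2.} Let $\B_0$ be obtained from $\B$ by letting the coefficients also depend continuously on finitely many $\tilde U_e$. Take a finite set $E$ of links in layer $j$, and let $T$ be the substitution $U_e\mapsto g_eU_e$ for $e\in E$. The plaquette between $e$ and layer $j-1$ has holonomy $P_e=U_e\tilde U_e^{-1}$. All other terms of $S$ which contain $U_e$ lie in $\A_j$. With $\kappa(g)=e^{\beta\re\tr g}$ this gives
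$$e^{S-TS}=e^{Z}\prod_{e\in E}\frac{\kappa(g_eP_e)}{\kappa(P_e)}$$
for an even element $Z\in\A_j$. The map $F\mapsto TF\cdot e^Z$ is a bijection of $\B$, so (S3) and Step 1 yield
\begin{equation}\label{translates}
\rho\Bigl(F\prod_{e\in E}\frac{\kappa(g_eP_e)}{\kappa(P_e)}\Bigr)=0\qquad\text{for all }F\in\B\text{ and }g_e\in G.
\end{equation}

Expanding the exponential writes $\kappa$ as a positive combination of the characters of all tensor powers of $\C^N\oplus\overline{\C^N}$. Every irreducible representation of $G$ occurs in one of these. So all Fourier coefficients of the class function $\kappa$ are positive, and its translates span a dense subspace of $C(G)$. By (S1), the product in (\ref{translates}) can thus be replaced by any continuous function of $(P_e)_{e\in E}$. Since $\tilde U_e=P_e^{-1}U_e$, the Stone--Weierstrass theorem shows that $\rho$ vanishes on $\B_0$.

For staggered quarks $K_{xx'}$ and $K_{x'x}$ are nonzero scalars, and the proof is complete.

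\smallskip
{\it Step 3.} For Wilson quarks $K_{xx'}=\Pi_+$ and $K_{x'x}=\Pi_-$, where $\Pi_\pm=(1\pm\gamma_1)/2$. The components of $\Pi_-\phi_x$ and $\bar\phi_x\Pi_+$ are still missing. Let $\B_q$ be spanned by the products of an element of $\B_0$ with at most $q$ of them. Assume that $\rho$ vanishes on $\B_q$, and fix $F\in\B_q$.

Let $v$ be a row vector depending continuously on finitely many $\tilde U_e$. By (S2) at the site $x'$,
\begin{equation}\label{wilson}
\rho\bigl(v\,U_{xx'}(M\psi)_{x'}F\bigr)=\rho\bigl(v\,\partial F/\partial\bar\phi_x\bigr)=0.
\end{equation}
The projection $\Pi_-$ kills the term of $(M\psi)_{x'}$ coming from layer $j-2$, and $\Pi_-\gamma_\nu=\gamma_\nu\Pi_+$ for $\nu\neq1$. Hence, modulo $\B_0$,
$$\Pi_-U_{xx'}(M\psi)_{x'}\equiv(\mathbf m+4)\Pi_-\phi_x-\tfrac12\sum_y\pm\tilde U_{xy}\Pi_-\phi_y,$$
where $y$ runs over the six neighbours of $x$ in layer $j$. Let $\delta$ be the supremum of $|\rho(v\Pi_-\phi_xF)|$ over all $x$ in layer $j$ and all $v$ of norm at most $1$. It is finite by (S1). Using (\ref{wilson}) with $v(\mathbf m+4)^{-1}\Pi_-$ in place of $v$ we get $\delta\leq3\delta/(m+4)$, so $\delta=0$. The same argument with $(\bpsi M)_{x'}U_{x'x}\Pi_+$ handles $\bar\phi_x\Pi_+$. Thus $\rho$ vanishes on $\B_{q+1}$, and induction on $q$ finishes the proof.
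\end{proof}

Let $\|F\|_*$ be the supremum of $|\rho(F)|$ over all solutions $\rho$. By (S1) this is a finite seminorm.

\begin{corollary}\label{dense}
$\A_1$ is dense in $\A$ for $\|\cdot\|_*$.
\end{corollary}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a nonzero functional $\rho$ with $|\rho|\leq\|\cdot\|_*$ which vanishes on $\A_1$. The inequality implies (S1)--(S3), contradicting Lemma \ref{unique}.
\end{proof}

\subsection{Representing quark observables by random matrices}

Fix $f\in\A_1$ consisting of balanced monomials. Choose an even $n$ and a cube $B_0$ of side $n$, with $1\leq x_1\leq n$, which contains all sites and links involved in $f$. At positive temperature a cube includes the whole time circle. The translates $B=B_0+na$, $a\in\Z^d$, are called {\it blocks}, and we write $\tau_B=\tau_{na}$.

Let $p$ be the number of quark components in a block. On each block $B$ consider the random matrix
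$$V_B=\Gamma\,u\,{\rm diag}(z_1,\dots,z_p)\,u^*,$$
where $u$ is Haar distributed in $U(p)$, the $z_i$ are uniform in $[-m/2,m/2]$, and all are independent. Let $\lambda$ denote its law, and also the product of these laws over several blocks. Conjugation by a gauge transformation preserves $\lambda$. So does conjugation by $R$, which maps $B$ to $\theta B$, because $R\Gamma R^{-1}=-\Gamma$. The next lemma is a bounded variant of the Hubbard--Stratonovich transformation.

\begin{lemma}\label{aux}
On the block $B_0$ we have $\int e^{-\bpsi V\psi}d\lambda(V)=1$. There is a continuous function $h(U,V)$, involving only links inside $B_0$, such that
$$f=\int h(U,V)\,e^{-\bpsi V\psi}\,d\lambda(V).$$
\end{lemma}

\begin{proof}
For fixed $u$ the exponential equals $\prod_i\bigl(1-z_i(\bpsi\Gamma u)_i(u^*\psi)_i\bigr)$, whose mean is $1$. The coefficients of the balanced monomials in $e^{-\bpsi V\psi}$ are, up to sign, the minors of $V$. These are linearly independent polynomials. The support of $\lambda$ has nonempty interior in the real form $\{V:\Gamma V\text{ Hermitian}\}$ of the matrix space, so the minors stay independent in $L^2(\lambda)$. Take for $h$ the appropriate combination of their dual basis.
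\end{proof}

We write $h_B$ for the translate of $h$ to the block $B$.

\subsection{Reflection positivity on a cylinder}

Let $\Lambda$ be the union of the blocks $B_0+na$ with $-k\leq a_i<k$ for all $i$. It consists of the layers $1-kn,\dots,kn$ of a box. The blocks with a common value of $a_1$ form a {\it slab}. Close $\Lambda$ up to a cylinder by adding the links and plaquettes between its last and first layers. We call the new links the {\it seam}, and on them we multiply $K_{xy}$ by $-1$. Let $M^{\rm cyl}$ and $S_g^{\rm cyl}$ be the resulting Dirac operator and gauge action. With $V=\bigoplus_{B\subset\Lambda}V_B$ define the probability measure
$$d\QQ\ \propto\ e^{-S_g^{\rm cyl}(U)}\det\bigl(M^{\rm cyl}(U)+V\bigr)\,dU\,d\lambda(V).$$
The determinant is positive by Lemma \ref{det}.

Conjugating by a sign which is constant on each slab moves the factor $-1$ to any other gap between slabs and leaves $V$ unchanged. So $\QQ$ is invariant under translation by $ne_1$. By (\ref{refl}) it is invariant under $\theta:(U,V)\mapsto(\theta U,RVR^{-1})$, and hence under the reflections in all gaps between slabs. These generate a group of order $2k$ which permutes the slabs simply transitively. The measure $\QQ$ is also gauge invariant.

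Let $\sigma$ denote the link variables and the matrices $V_B$ inside the half $1\leq x_1\leq kn$, and let $\sigma'=\sigma\circ\theta$. We check that the positivity of \cite{OS} survives the matrices $V_B$.

\begin{lemma}\label{rp}
$\E_\QQ\,\Phi(\sigma)\Phi(\sigma')\geq0$ for every bounded measurable real function $\Phi$.
\end{lemma}

\begin{proof}
Averaging over the gauge transformations of each half separately, we may assume that $\Phi$ is gauge invariant. The links between the halves are pairwise disjoint, so we may then set them equal to $1$. It suffices to show that the weight becomes a positive semidefinite kernel in $(\sigma,\sigma')$.

The plaquettes inside the halves contribute a factor $b(\sigma)b(\sigma')$ with $b>0$. Each other plaquette contributes $\exp(\beta\re\tr U_eU_e'^*)$, where $U_e$ and $U'_e$ are corresponding entries of $\sigma$ and $\sigma'$. These kernels are positive semidefinite.

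Let $A(\sigma)$ be the compression of $M^{\rm cyl}+V$ to the half $1\leq x_1\leq kn$. Identify the other half with this one by $J$. By (\ref{refl}) and the identity $JVJ=(RVR^{-1})^*$, the operator $M^{\rm cyl}+V$ becomes
$$\begin{pmatrix}A(\sigma)&-C_+\\ C_-&A(\sigma')^*\end{pmatrix}.$$
Here $C_\pm$ is $(1\pm r\gamma_1)/2$ on layer $1$, is $(1\mp r\gamma_1)/2$ on layer $kn$, and is zero elsewhere. The value on layer $kn$ uses the sign on the seam. Thus $C_\pm\geq0$. With $Y(\sigma)=C_-^{1/2}A(\sigma)^{-1}C_+^{1/2}$ the determinant is
$$\det A(\sigma)\ \overline{\det A(\sigma')}\ \det\bigl(1+Y(\sigma)Y(\sigma')^*\bigr).$$
By the Cauchy--Binet formula the last factor is the sum, over all minors, of the minor of $Y(\sigma)$ times the conjugate of the same minor of $Y(\sigma')$. So the determinant is a positive semidefinite kernel too, and a product of such kernels is positive semidefinite.
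\end{proof}

By translation invariance the lemma holds for all reflections between slabs. For a measure which is invariant and reflection positive in this sense, the chessboard estimate \cite[Theorem 4.1]{FILS} says the following. If $\Phi_j\geq0$ is a bounded function of the variables inside the $j$-th slab, and $\Phi_j^\sharp$ is the product of its $2k$ images under the reflection group, then
\begin{equation}\label{chess}
\E_\QQ\prod_{j=1}^{2k}\Phi_j\leq\prod_{j=1}^{2k}\bigl(\E_\QQ\,\Phi_j^\sharp\bigr)^{1/(2k)}.
\end{equation}

\subsection{Comparison with a Gibbs state}

From now on $C$ denotes constants which may depend on the model, on $f$ and on $n$, but not on $k$ or on the Gibbs state.

\begin{lemma}\label{compare}
For every Gibbs state $\omega$ there is a probability measure $\PP$ on the pairs $(U,V)$ with the following properties. We have $\E_\PP h_B=\omega(\tau_Bf)$ for all blocks $B\subset\Lambda$, and
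$$\E_\PP\Phi\leq e^{Ck^{d-1}}\E_\QQ\Phi$$
for every function $\Phi\geq0$ of $V$ and of the link variables inside the box $\Lambda$.
\end{lemma}

\begin{proof}
Let $\pi$ be the Gibbs measure of $\omega$, and put
$$d\PP=\det\bigl((M(U)+V)M(U)^{-1}\bigr)\,d\pi(U)\,d\lambda(V).$$
The determinant is positive, and by (\ref{wick}) it equals $\langle\prod_Be^{-\bpsi V_B\psi}\rangle_{M(U)}$. So Lemma \ref{aux} shows that $\PP$ has mass $1$ and that $\E_\PP h_B=\omega(\tau_Bf)$.

Condition on the links which are not inside $\Lambda$. Let $U^0$ agree with $U$ on these and be $1$ inside $\Lambda$. The conditional density of $\PP$ is proportional to
$$e^{S_g(U^0)-S_g(U)}\det\bigl((M(U)+V)M(U^0)^{-1}\bigr).$$
Drop the plaquettes which are not inside $\Lambda$. In both places replace $M$ by the direct sum of its compressions $M_\Lambda$ and $M_{\LL\setminus\Lambda}$, which is a perturbation of rank at most $Ck^{d-1}$. By Lemma \ref{det} the expression changes by a factor between $e^{-Ck^{d-1}}$ and $e^{Ck^{d-1}}$. What remains is a constant multiple of $e^{-S_{g,\Lambda}}\det(M_\Lambda+V)$, the weight with free boundary conditions. The same comparison holds for $\QQ$ conditioned on the seam. Normalizing both conditional densities gives the claim.
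\end{proof}

\subsection{Folding a Gibbs state}

\begin{lemma}\label{fold}
There is a solution $\rho$ with $\rho\circ\alpha=\rho$ and
$$|\rho(f)|\geq\limsup_{k\to\infty}\ \sup_\omega\ (2k)^{-d}\sum_{B\subset\Lambda}|\omega(\tau_Bf)|.$$
\end{lemma}

\begin{proof}
Let $\eta$ be the right hand side. Choose a sequence of values of $k$, and a Gibbs state $\omega$ for each, along which the average tends to $\eta$. Put $t=k^{-1/2}$. Choose numbers $\xi_B$ of modulus $1$ with $\xi_B\,\omega(\tau_Bf)=|\omega(\tau_Bf)|$, and let $X_0=\sum_B\re(\xi_Bh_B)$. Jensen's inequality and Lemma \ref{compare} give
$$t\sum_B|\omega(\tau_Bf)|=t\,\E_\PP X_0\leq\log\E_\PP e^{tX_0}\leq Ck^{d-1}+\log\E_\QQ e^{tX_0}.$$
By (\ref{chess}) we have $\E_\QQ e^{tX_0}\leq\E_\QQ e^{tX}$, where $X$ is the sum of the $2k$ images of the part of $X_0$ belonging to a suitable slab. After a translation, and a relabelling of the $\xi_B$, this is the slab $\Sigma$ containing $B_0$. Write $X=\sum_BX_B$, where $X_B$ depends only on the block $B$ and $|X_B|\leq\sup|h|$.

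Let $\QQ_t$ be the probability measure proportional to $e^{tX}\QQ$. It is invariant under all reflections between slabs. By convexity of the logarithmic moment generating function,
$$\log\E_\QQ e^{tX}\leq t\,\E_{\QQ_t}X\leq2kt\sum_{B\subset\Sigma}|\E_{\QQ_t}h_B|.$$
Combine the inequalities and divide by $t(2k)^d$. Since $tk\to\infty$, the average of $|\E_{\QQ_t}h_B|$ over $B\subset\Sigma$ is at least $\eta-o(1)$. The blocks of $\Sigma$ within distance $\sqrt k$ of the boundary of $\Lambda$ form a vanishing fraction. So there is a block $B_*\subset\Sigma$ farther from the boundary with
\begin{equation}\label{gain}
|\E_{\QQ_t}h_{B_*}|\geq\eta-o(1).
\end{equation}

Define
$$\rho_k(F)=\E_{\QQ_t}\langle\tau_{B_*}F\rangle_{M^{\rm cyl}+V}.$$
For each $F$ this makes sense when $k$ is large, and it satisfies (S1). The reflection $\theta$ preserves $\QQ_t$ and the seam, and it commutes with $\tau_{B_*}$. Hence $\rho_k\circ\alpha=\rho_k$ by (\ref{refl}). By Tychonoff's theorem a subnet converges pointwise to a functional $\rho$ which satisfies (S1) and $\rho\circ\alpha=\rho$.

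To check the remaining properties, integrate out the matrices $V_B$. Up to the translation $\tau_{B_*}$, the functional $\rho_k$ becomes the normalized Haar and Berezin integral on the cylinder with weight
$$e^{-S_g^{\rm cyl}-\bpsi M^{\rm cyl}\psi}\prod_Bw_B,\qquad w_B=\int e^{tX_B}e^{-\bpsi V_B\psi}\,d\lambda(V_B).$$
Lemma \ref{aux} gives $w_B=1+O(t)$, in the sense that the coefficients of $w_B-1$ are uniformly $O(t)$. So $w_B$ has an even logarithm, which is $O(t)$. Integration by parts and change of variables in this finite integral give (S2) and (S3) for $\rho_k$, with $S$ replaced by $S-\sum_B\log w_B$. For a fixed $F$ and a fixed $\partial$ or $T$, the seam and the boundary play no role when $k$ is large, and only a fixed finite set of blocks around $B_*$ contributes. By (S1) the extra terms are $O(t)$. Thus $\rho$ is a solution.

Finally $\E_{\QQ_t}h_{B_*}=\rho_k(f_k)$, where
$$\tau_{B_*}f_k=w_{B_*}^{-1}\int h_{B_*}e^{tX_{B_*}}e^{-\bpsi V_{B_*}\psi}\,d\lambda(V_{B_*}).$$
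By Lemma \ref{aux} we have $f_k=f+O(t)$. So (\ref{gain}) and (S1) give $|\rho(f)|\geq\eta$.
\end{proof}

\subsection{Completion of the proof}

Let $F\in\A$ and $\varepsilon>0$, and put $H=F-\alpha F$. By Corollary \ref{dense} there is an $f\in\A_1$ with $\|H-f\|_*\leq\varepsilon$. Solutions vanish on unbalanced monomials, so we may delete these from $f$. Let $\rho$ be given by Lemma \ref{fold}. Its symmetry gives $\rho(H)=0$, and hence $|\rho(f)|\leq\varepsilon$.

Each $\omega\circ\tau_B$ is a solution, so $|\omega(\tau_BH)|\leq|\omega(\tau_Bf)|+\varepsilon$. Lemma \ref{fold} now provides a $k$ such that
$$(2k)^{-d}\sum_{a\in\{-k,\dots,k-1\}^d}|\omega(\tau_{na}H)|\leq3\varepsilon$$
for all Gibbs states $\omega$. Replacing $\omega$ by $\omega\circ\tau_b$, we get the same bound for every translate of this grid by a vector $b\in2\Z^d$. A cube in $2\Z^d$ with $kn$ points on each side is a disjoint union of such grids. A cube with $L$ points on each side is tiled by these cubes up to a fraction $O(1/L)$ of its points, and every summand is at most $\|H\|_*$. So the upper limit of the expression in Theorem \ref{main} is at most $3\varepsilon$. Since $\varepsilon$ was arbitrary, the theorem follows. \hfill$\square$

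\begin{thebibliography}{99}

\bibitem{AA} M. Aguado, M. Asorey, Vafa--Witten theorem and Lee--Yang singularities, arXiv:hep-th/0204130.

\bibitem{Ao} S. Aoki, New phase structure for lattice QCD with Wilson fermions, Phys. Rev. D 30 (1984), 2653.

\bibitem{ADV} V. Azcoiti, G. Di Carlo, A. Vaquero, Parity realization in vector-like theories from fermion bilinears, arXiv:0804.1338.

\bibitem{AG} V. Azcoiti, A. Galante, Parity and CT realization in QCD, Phys. Rev. Lett. 83 (1999), 1518.

\bibitem{BK} M. Biskup, R. Koteck\'y, Forbidden gap argument for phase transitions proved by means of chessboard estimates, Comm. Math. Phys. 264 (2006), 631--656.

\bibitem{CHS} A. Cheng, A. Hasenfratz, D. Schaich, Novel phase in SU(3) lattice gauge theory with 12 light fermions, Phys. Rev. D 85 (2012), 094509.

\bibitem{Co} T. D. Cohen, Spontaneous parity violation in QCD at finite temperature: on the inapplicability of the Vafa--Witten theorem, Phys. Rev. D 64 (2001), 047704.

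\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem{Gi} M. Giordano, Impossibility of spontaneous vector flavor symmetry breaking on the lattice, arXiv:2303.03109.

\bibitem{GKS} S. Goldstein, R. Kuik, A. G. Schlijper, Entropy and global Markov properties, Comm. Math. Phys. 126 (1990), 469--482.

\bibitem{Ji} X. Ji, Validity of the Vafa--Witten proof on absence of spontaneous parity breaking in QCD, Phys. Lett. B 554 (2003), 33.

\bibitem{Ku} R. Kuik, Markov and stability properties of equilibrium states for nearest-neighbor interactions, Comm. Math. Phys. 115 (1988), 529--552.

\bibitem{Lu} M. L\"uscher, Construction of a selfadjoint, strictly positive transfer matrix for Euclidean lattice gauge theories, Comm. Math. Phys. 54 (1977), 283--292.

\bibitem{OS} K. Osterwalder, E. Seiler, Gauge field theories on a lattice, Ann. Physics 110 (1978), 440--471.

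\bibitem{SS} S. Sharpe, R. Singleton, Spontaneous flavor and parity breaking with Wilson fermions, Phys. Rev. D 58 (1998), 074501.

\bibitem{Rot} Universal rotational invariance of three-dimensional spin models, preprint (2026), arXiv:2612.26587.

\bibitem{VW} C. Vafa, E. Witten, Parity conservation in quantum chromodynamics, Phys. Rev. Lett. 53 (1984), 535.

\end{thebibliography}

\end{document}
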